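\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\Lt}{\mathbb{L}^{\mathrm{trop}}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\pos}{\operatorname{pos}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\til}{\widetilde}

\begin{document}

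\title{The Lagrangian realization problem in arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the Lagrangian realization problem of Oh and Suen over complete 2-dimensional fans, in every rank and with no genericity assumption. A tropical Lagrangian multi-section is realized by a tautologically unobstructed Lagrangian multi-section if and only if it comes from a toric vector bundle, and this is decided by a finite test in the symmetric group. If the bundle is slope semistable, the Lagrangian can be chosen embedded. We also show that the equivalence fails in every dimension greater than two, already for smooth projective toric varieties.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Sigma$ be a complete fan in $N_\R$ and let $Y:=T^*M_\R=M_\R\times N_\R$. By the work of Fang--Liu--Treumann--Zaslow \cite{FLTZ}, equivariant perfect complexes on the toric variety $X_\Sigma$ correspond to objects of a Fukaya category of $Y$. Oh and Suen \cite{OS} showed that this correspondence takes tautologically unobstructed Lagrangian multi-sections of $Y\to N_\R$ to toric vector bundles. The weights of the bundle at the torus fixed points are the limits of the sheets at infinity. They form a \emph{tropical Lagrangian multi-section} $\Lt$, that is, a multi-valued piecewise linear function on $\Sigma$ \cite{Pay09,Su23}. The \emph{Lagrangian realization problem} \cite[Questions 1.6 and 5.2]{OS} asks for the converse.

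\begin{question}\label{q:main}
Which tropical Lagrangian multi-sections are realized by tautologically unobstructed Lagrangian multi-sections? Is it enough to come from a toric vector bundle?
\end{question}

The main theorem of \cite{OS} realizes the 2-fold tropical multi-sections over a 2-dimensional fan whose two sheets differ on every ray and cross $N\geq3$ times. In rank $r\geq 3$, \cite[Theorem 1.10]{OS} gives a sufficient condition modelled on the curves $x^r=f_d(\xi)$. Suen \cite{Su24} later proved that $N\geq3$ characterizes the 2-fold tropical multi-sections of this kind that have a connected embedded exact realization.

Our first result answers Question \ref{q:main} in dimension 2. List the sheets of $\Lt$ by decreasing value over each ray. Going once around the fan, we record the changes of order as a cyclic word $\beta$ in the simple transpositions $s_1,\dots,s_{r-1}$. If sheets agree on a ray, the word depends on a way of breaking ties, which we call a \emph{marking}. A word $s_{i_1}\cdots s_{i_\ell}$ is \emph{closable} if there are permutations $u_0,\dots,u_\ell$ with $u_0=u_\ell=1$ such that, for every $t$,
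\begin{equation}\label{eq:walk}
u_t=u_{t-1}s_{i_t},\qquad\text{or}\qquad u_t=u_{t-1}\ \text{ and }\ u_{t-1}s_{i_t}\text{ is shorter than }u_{t-1}.
\end{equation}

\begin{theorem}[=Theorem \ref{thm:main}]\label{thm:A}
Let $\Lt$ be a tropical Lagrangian multi-section of any rank over a complete 2-dimensional fan $\Sigma$. The following are equivalent.
\begin{itemize}
\item[(a)] $\Lt$ is realized by a tautologically unobstructed Lagrangian multi-section.
\item[(b)] $\Lt$ is realized by one that is also exact and simply branched.
\item[(c)] $\Lt$ comes from a toric vector bundle on $X_\Sigma$.
\item[(d)] The word of some marking of $\Lt$ is closable.
\end{itemize}
\end{theorem}

Double points cannot always be avoided (Example \ref{ex:rank3}). Our second result removes them for a large class. Let $\Delta$ be a reduced word for the longest permutation. Write $\beta\succeq\Delta^2$ if $\Delta^2$ can be obtained from $\beta$ by braid relations, cyclic rotations and deletions of letters.

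\begin{theorem}[=Theorem \ref{thm:embedded}]\label{thm:B}
Over a complete 2-dimensional fan, $\Lt$ is realized by an embedded Lagrangian multi-section whenever the word of some marking satisfies $\beta\succeq\Delta^2$. This holds whenever $\Lt$ comes from a toric vector bundle that is slope semistable for some polarization.
\end{theorem}

The word of an $N$-generic 2-fold multi-section is $s_1^N$, so this contains the existence statement of \cite[Theorem 1.7]{OS}. Our last result shows that Theorem \ref{thm:A} cannot be extended to any higher dimension.

\begin{theorem}[=Theorem \ref{thm:higher}]\label{thm:C}
For every $n\geq3$ there is a toric vector bundle of rank $8$ on a smooth projective toric $n$-fold whose tropical Lagrangian multi-section is not realized by any tautologically unobstructed Lagrangian multi-section.
\end{theorem}

We now explain what is borrowed. The description of sheaves on a positive braid by chains of flags is due to Shende--Treumann--Zaslow \cite{STZ}, and \eqref{eq:walk} is a form of Deodhar's distinguished subexpressions \cite{Deo}. The Lagrangians in Theorem \ref{thm:A} are Legendrian weaves \cite{TZ,CZ}, assembled from the trivalent vertices and cups of the simplifying weaves of \cite{CGGS}; see also \cite{ACHLLW}. Embedded exact weave fillings are known for words $\Delta\gamma$ in which $\gamma$ contains $\Delta$ as a subword \cite{CGGLSS}. On three strands, exact fillability was characterized by Hughes--Ma \cite{HM}, using Orevkov's criterion for quasipositivity \cite{Ore}. Pan--Rutherford \cite{PR} produce immersed fillings from augmentations, but these need not be multi-sections or tautologically unobstructed.

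For Theorem \ref{thm:A} we must treat words that contain no half twist, and sheets that coincide at infinity. We do so by allowing double points of degree $2$ and arranging that their action excludes holomorphic disks. Theorem \ref{thm:B} rests on a non-exact surgery that inserts an arbitrary letter, and on a degeneration of semistable configurations of flags. Theorem \ref{thm:C} follows the idea of Payne \cite{Pay08} and N{\o}dland \cite{Nod} of encoding incidence conditions in the weights. In their constructions the dimension grows with the configuration. To stay in dimension 3, we need a planar one.

\begin{remark}
Three questions remain open here. We do not characterize embedded realizability in rank at least $4$. We realize the weights of a bundle, and do not claim that each individual bundle is the mirror of a multi-section. Finally, Theorem \ref{thm:C} concerns tautological unobstructedness as defined in \cite{OS}. It says nothing about immersions that become unobstructed only after a non-real local system or bounding cochain is chosen.
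\end{remark}

\section{Preliminaries}

Throughout, $\K$ is the Novikov field over $\C$ and toric varieties are defined over $\K$.

\subsection{Weights and filtrations}

An $r$-fold tropical Lagrangian multi-section $\Lt$ assigns to each maximal cone $\sigma$ a multiset $\bm(\sigma)$ of $r$ elements of $M$, the slopes of its sheets. These multisets have the same restriction to common faces. We call them the \emph{weights}, and we identify tropical multi-sections that have the same weights. The weights determine the conical Lagrangian
$$\Lambda_{\Lt}:=\bigcup_{\sigma}\ \bigcup_{\tau\text{ face of }\sigma}\ \bigcup_{m\in\bm(\sigma)}(m+\tau^\perp)\times(-\tau).$$
We say $\Lt$ is \emph{separated} if its $r$ values on each ray generator are distinct.

By Klyachko's theorem \cite{Kly,Pay08}, a toric vector bundle is the same as a vector space $V$ with a decreasing $\mathbb Z$-filtration $V^v(\bullet)$ for each primitive ray generator $v$, subject to the following condition. For each maximal cone $\sigma$, there is a decomposition $V=\bigoplus_{m\in M}V_m$ with $V^v(i)=\bigoplus_{m(v)\geq i}V_m$ for all $v\in\sigma$. Equivariant morphisms are the linear maps preserving the filtrations. The weights $\bm(\sigma)$ of the bundle are the $m$, counted $\dim V_m$ times. Thus, for $v,v'\in\sigma$,
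\begin{equation}\label{eq:dims}
\dim\big(V^v(i)\cap V^{v'}(j)\big)=\#\{m\in\bm(\sigma):m(v)\geq i,\ m(v')\geq j\}.
\end{equation}
We say $\Lt$ \emph{comes from} a bundle if the two have the same weights. The opposite sign convention replaces every bundle by its dual and does not affect our statements.

\subsection{Lagrangian multi-sections and their mirror}

We use the framework of \cite{OS}. An \emph{$r$-fold Lagrangian multi-section} $\bL$ is a Lagrangian immersion $\til L\to Y$, with image $L$ and finitely many transverse double points, such that $\til L\to N_\R$ is an $r$-fold branched covering. To be a brane, it must be graded and spin, have bounded projection to $M_\R$, have definable closure at infinity, and admit a tame perturbation in the sense of \cite{NZ}. All branes carry the trivial rank one local system.

The Floer complex of $\bL$ \cite{AJ} is the sum of $H^\bullet(\til L;\K)$ and one line for each ordered pair $(a,b)$ of distinct points of $\til L$ with the same image. The obstruction $m_0$ is an element of degree 2 that counts holomorphic disks with at most one corner. The brane is \emph{tautologically unobstructed} if $m_0=0$. A multi-section is \emph{canonically graded} if its intersections with a generic fiber have degree $\dim N_\R$.

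\begin{definition}\label{def:realize}
An $r$-fold multi-section $\bL$ is \emph{asymptotic to $\Lt$} if $L^\infty\subset\Lambda_{\Lt}^\infty$ and, for generic $\xi$ in each maximal cone $\sigma$, the $M_\R$-coordinates of the $r$ points over $-\lambda\xi$ tend to $\bm(\sigma)$ as $\lambda\to\infty$. It \emph{realizes} $\Lt$ if it is moreover a canonically graded, tautologically unobstructed brane.
\end{definition}

\begin{theorem}[{\cite[Corollaries 3.4 and 4.11, Remark 4.12, Theorem 4.4]{OS}}]\label{thm:OS}
Suppose that $\bL$ realizes $\Lt$.
\begin{enumerate}
\item The mirror $\cE_\bL$ of $\bL$ is a toric vector bundle with the weights of $\Lt$.
\item If $\dim N_\R=2$, $\Lt$ is separated and $\bL$ is embedded, then $\operatorname{Ext}_T^\bullet(\cE_\bL,\cE_\bL)\cong H^\bullet(L;\K)$.
\end{enumerate}
\end{theorem}

\section{Toric vector bundles and cyclic words}\label{sec:words}

In Sections \ref{sec:words}--\ref{sec:embedded}, $\Sigma$ has dimension 2. Its ray generators $v_1,\dots,v_k$ are numbered counterclockwise modulo $k$, and $\sigma_j$ is the cone spanned by $v_j$ and $v_{j+1}$.

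\subsection{Markings}

Let $a_{j,1}\geq\dots\geq a_{j,r}$ be the values of $\Lt$ at $v_j$.

\begin{definition}
A \emph{marking} of $\Lt$ is a tuple of permutations $w=(w_1,\dots,w_k)$ such that each $\bm(\sigma_j)$ can be listed as $m_{j,1},\dots,m_{j,r}$ with
$$m_{j,i}(v_j)=a_{j,w_j(i)},\qquad m_{j,i}(v_{j+1})=a_{j+1,i}.$$
Its \emph{word} $\beta(w)$ is a concatenation of reduced words for $w_1,\dots,w_k$.
\end{definition}

Markings always exist, and a separated $\Lt$ has exactly one. Every word occurs: on a smooth fan with enough rays, take $a_{j,i}=-i$ and let each $w_j$ be a letter or the identity.

Two complete flags in an $r$-dimensional space have \emph{relative position} $\pos(F,F')=u$ if there is a basis with $F^i=\langle e_1,\dots,e_i\rangle$ and $F'^i=\langle e_{u(1)},\dots,e_{u(i)}\rangle$. A \emph{gallery of type} $s_{i_1}\cdots s_{i_\ell}$ is a sequence of flags $G_0,\dots,G_\ell$ with $\pos(G_{t-1},G_t)=s_{i_t}$. It is \emph{closed} if $G_\ell=G_0$. Given a reduced word for $u$, two flags are joined by a gallery of that type exactly when their relative position is $u$.

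\begin{lemma}\label{lem:flags}
$\Lt$ comes from a toric vector bundle if and only if, for some marking $w$, there is a closed gallery of type $\beta(w)$. If complete flags $F_j$ refine the filtrations of such a bundle, then $w_j=\pos(F_j,F_{j+1})$ is a marking.
\end{lemma}
\begin{proof}
Given the bundle and the $F_j$, a basis adapted to $F_j$ and $F_{j+1}$ splits both filtrations, with bidegrees $(a_{j,w_j(i)},a_{j+1,i})$. By \eqref{eq:dims}, $w$ is a marking. Joining consecutive $F_j$ gives the gallery. Conversely, a closed gallery of type $\beta(w)$ contains flags $F_j$ with $\pos(F_j,F_{j+1})=w_j$. Place the $i$-th step of $F_j$ in degree $a_{j,i}$. The adapted bases then verify Klyachko's condition, with weights $m_{j,i}$.
\end{proof}

\subsection{Closable words}

We use three moves on words:
\begin{itemize}
\item[(M1)] a cyclic rotation, or a braid relation (including commutation of distant letters);
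\item[(M2)] replacing $s_is_i$ by $s_i$;
\item[(M3)] erasing $s_is_i$.
\end{itemize}

\begin{proposition}\label{prop:words}
A word $\beta$ is the type of a closed gallery if and only if it is closable. In that case, the moves \textup{(M1)--(M3)} reduce it to the empty word.
\end{proposition}
\begin{proof}
Suppose $\pos(G_0,G)=u$ and let $G'$ run through the flags with $\pos(G,G')=s$. By the multiplication rule for Bruhat cells, $\pos(G_0,G')$ takes only the value $us$ if $us$ is longer than $u$. Otherwise it takes exactly the values $us$ and $u$. So the possible sequences $u_t=\pos(G_0,G_t)$ are those in \eqref{eq:walk}. This proves the first claim.

The type of a nonempty closed gallery is not reduced. By Tits' word theorem \cite[Theorem 3.3.1]{BB}, braid relations bring it to a word containing $s_is_i$, and this word is again the type of a closed gallery. Let $G,G',G''$ be the three flags at this square. Either $\pos(G,G'')=s_i$ or $G=G''$. Accordingly, (M2) or (M3) gives the type of a shorter closed gallery, and we conclude by induction.
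\end{proof}

\subsection{Semistable bundles}

A \emph{weighted flag} in $V$ is a complete flag $F$ with real numbers $\lambda=(\lambda^1\geq\dots\geq\lambda^r)$. The degree of a subspace $U$ is
$$\deg_{F,\lambda}(U):=\sum_i\lambda^i\dim\big((U\cap F^i)/(U\cap F^{i-1})\big).$$
For a sequence of weighted flags, let $d(U)$ be the sum of these degrees. We call the sequence \emph{balanced} if $d(V)=0$ and $d(U)\leq0$ for all $U$. Subspaces and quotients inherit weighted flags. As for any slope condition, extensions of balanced spaces are balanced, and a subspace of degree $0$ in a balanced space is balanced with balanced quotient. These are the semistable configurations that correspond to closed polygons in \cite{KLM}. The proof below imitates cutting a corner off a polygon.

\begin{proposition}\label{prop:semistable}
If $\Lt$ comes from a toric vector bundle that is slope semistable for an ample divisor $H$, then $\beta(w)\succeq\Delta^2$ for some marking $w$.
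\end{proposition}
\begin{proof}
Refine the filtrations to complete flags $F_j$ and give them the weights $\lambda_j^i=(H\cdot D_j)a_{j,i}$, where $D_j$ is the divisor of $v_j$. Then $d(U)$ is the $H$-degree of the saturated equivariant subsheaf defined by $U$. After adding a constant to $\lambda_1$, the sequence is therefore balanced.

\emph{Step 1: we may assume that $\lambda_1$ is strictly decreasing.} Choose a maximal chain of subspaces of degree $0$. In each of its successive quotients, all nonzero proper subspaces have negative degree. Perturb $\lambda_1$ to be strictly decreasing. In a basis adapted to both $F_2$ and the chain, perturb the weights $\lambda_2$ of the basis vectors so that each quotient again has degree $0$. Reordering this basis by the new weights replaces $F_2$ by another refinement of the same filtration. Degrees take finitely many values, so the strict inequalities survive a small perturbation. Hence the quotients, and so $V$, remain balanced.

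\emph{Step 2: two operations.} The word of a cyclic sequence of flags is the concatenation of reduced words for the consecutive relative positions. Each of the following operations replaces it by a subword, up to (M1).
\begin{enumerate}
\item Omitting a flag. Indeed, the type of any gallery from $F$ to $F'$ contains a reduced word for $\pos(F,F')$.
\item Passing to the induced flags on $U\oplus V/U$. These are limits under a one-parameter subgroup, so relative positions can only decrease in the Bruhat order.
\end{enumerate}

\emph{Step 3.} We show that the word $\beta$ of any balanced sequence of length $k\geq2$, with $\lambda_1$ strictly decreasing, satisfies $\beta\succeq\Delta^2$. Fix a decomposition $V=V_1\oplus\dots\oplus V_p$ into nonzero subspaces that splits all the flags; $p=1$ is allowed. Each $V_i$ has degree $0$. We argue by lexicographic induction on $(r-p,k)$.

Choose a basis $(e_a)$ adapted to $F_{k-1}$, to $F_k$ and to the decomposition. Let $\mu_a$ and $\mu_a'$ be the two weights of $e_a$. If $k=2$, every line $\langle e_a\rangle$ has degree $0$, so $\mu'_a=-\mu_a$. The $\mu_a$ are distinct. Thus the two flags are opposite and $\beta=\Delta^2$.

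Let $k\geq3$. Order the basis by decreasing $\mu_a+\mu_a'$, breaking ties as in $F_{k-1}$. This gives a flag $G$ with weights $\nu$. Two basis vectors that are in the same order for $F_{k-1}$ and $F_k$ are in that order for $G$. So $G$ lies on a gallery of reduced type between them, and inserting it changes $\beta$ only by braid relations. For $t\in[0,1]$, give $F_{k-1},G,F_k$ the weights
$$(1-t)\lambda_{k-1},\qquad t\nu,\qquad(1-t)\lambda_k.$$
The total degrees $d_t(U)$ form a finite set of affine functions of $t$, and $d_t(V_i)=0$ for all $t$ and $i$.

If the sequence is balanced at $t=1$, omit $F_{k-1}$ and $F_k$. This lowers $k$ and keeps $p$. Otherwise, let $t_0<1$ be the last time at which it is balanced. Some $V_i$ then has a nonzero proper subspace $U$ with $d_{t_0}(U)=0$. With the weights at time $t_0$, the induced sequence on $U\oplus V/U$ is balanced and splits into $p+1$ summands. In both cases $\lambda_1$ is unchanged, and Step 2 and the induction hypothesis finish the proof.
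\end{proof}

\section{Lagrangian realization problem in dimension 2}\label{sec:realization}

We regard $Y$ as $T^*N_\R$, with tautological form $x\cdot d\xi$. We construct multi-sections whose sheets tend to $\bm(\sigma)$ over $\sigma$, and apply $\xi\mapsto-\xi$ at the end. Let $(\rho,\theta)$ be polar coordinates on $N_\R$ and put $t=\log\rho$. As in \cite{OS}, the construction has an outer, an inner and an annular part.

\subsection{Fronts and fillings}

Let $C\to S^1$ be an $r$-sheeted covering and let $f:C\to\R$ be smooth. A \emph{difference} of $f$ is the difference $h$ of its values on two distinct local sheets. We call $f$ a \emph{front} if $h$ and $\partial_\theta h$ have no common zero, for every difference $h$.

A generic front has at most one crossing at each angle. Reading counterclockwise, we write $s_i$ when the $i$-th and $(i+1)$-th largest values cross. This defines the \emph{word} of the front, and every word occurs.

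\begin{definition}
A \emph{filling} of $f$ is a Lagrangian multi-section with finitely many branch points, all simple, whose double points avoid the ramification points, and which for large $\rho$ is the graph of $d(\rho f)+\eta$ for some 1-form $\eta$ on $C$. It is \emph{good} if
\begin{enumerate}
\item $x\cdot d\xi$ has a primitive $\Phi$ on $\til L$ that equals $\rho f$ for large $\rho$, and
\item at each double point, the branches $a,b$ can be ordered so that the critical point of $\Phi_a-\Phi_b$ has positive value and Morse index $0$ or $1$.
\end{enumerate}
\end{definition}

Given a family $f_s$ and a function $s(t)$, consider the closed form $d(e^tf_{s(t)})+\eta$. In the orthonormal coframe $(d\rho,\rho\,d\theta)$, the difference of two of its sheets is
\begin{equation}\label{eq:difference}
\big(h+s'(t)\,\partial_sh,\ \ \partial_\theta h+O(e^{-t})\big),
\end{equation}
where the last term comes from $\eta$. Double points of its graph are zeros of \eqref{eq:difference}.

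\begin{lemma}\label{lem:isotopy}
Let $f_0,f_1$ be fronts that are joined by a smooth family of fronts. If $f_0$ has a good filling, or an embedded filling, then so does $f_1$, with the same branch points and double points. This applies to generic fronts whose words are related by \textup{(M1)}.
\end{lemma}
\begin{proof}
Let $s(t)$ increase from $0$ to $1$ on $[T,2T]$, with $s'\leq2/T$. Replace the end of the filling by the graph of $d(e^tf_{s(t)})+\eta$. Since $h^2+(\partial_\theta h)^2$ has a positive lower bound over the family, \eqref{eq:difference} has no zero for large $T$.

If two generic fronts have the same cyclic word, an isotopy of $S^1$ matches their crossings. Corresponding differences then have the same signs and the same simple zeros, so linear interpolation is a family of fronts. A commutation slides two crossings past each other. A braid relation is produced by three local sheets $\theta,\,s,\,-\theta$ as $s$ passes through $0$.
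\end{proof}

We may therefore speak of fillings of a word.

\subsection{The outer part}

When sheets of $\Lt$ coincide on a ray, we separate them by an amount that decays slowly at infinity.

\begin{lemma}\label{lem:outer}
Let $w$ be a marking of $\Lt$. Any good or embedded filling of $\beta(w)$ can be changed outside a compact set, without new branch points or double points, so that it has bounded projection to $M_\R$ and its image under $\xi\mapsto-\xi$ is asymptotic to $\Lt$. In the good case, the primitive $\Phi$ extends.
\end{lemma}
\begin{proof}
Over $\sigma_j\cap S^1$, take $r$ arcs. Let the $i$-th arc join the lift numbered $w_j(i)$ of the ray of $v_j$ to the lift numbered $i$ of the ray of $v_{j+1}$. This defines a covering $C$. On the cone over $C$, let $\varphi$ equal $m_{j,i}$ over the $i$-th arc. Let $\psi$ be linear over each arc, with value $-i$ at the $i$-th lift of each $v_j$. For $\epsilon>0$, the values of $\varphi+\epsilon\psi$ over $v_j$ are strictly decreasing, with gaps at least $\epsilon$.

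Let $n_j\neq0$ be a linear function vanishing at $v_j$. Near the ray of $v_j$, each sheet of $\varphi+\epsilon\psi$ has the form $l_\epsilon+\kappa_\epsilon|n_j|$, where the linear function $l_\epsilon$ and the constant $\kappa_\epsilon$ depend affinely on $\epsilon$. Fix a smooth function $\chi$ with $\chi(y)=|y|$ for $|y|\geq1$. Restrict to $C$ and replace $|n_j|$ by $\epsilon^2\chi(n_j/\epsilon^2)$. We obtain smooth functions $f_\epsilon=\varphi+\epsilon\psi+O(\epsilon^2)$, with $\partial_\theta f_\epsilon$ and $\partial_\epsilon f_\epsilon$ uniformly bounded.

There is $c>0$ such that, for small $\epsilon$, every difference of $f_\epsilon$ satisfies
\begin{equation}\label{eq:gap}
h^2+(\partial_\theta h)^2\geq c^2\epsilon^2.
\end{equation}
In the smoothing intervals, which have length $O(\epsilon^2)$, this follows from the gaps. Elsewhere $h$ is the restriction of a linear function $l$ with $|l(v_j)|\geq\epsilon$, and the left side is $\|l\|^2$.

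So $f_\epsilon$ is a front. Two of its sheets cross at most once over each $\sigma_j$. Hence a generic perturbation of it has word $\beta(w)$, up to (M1). Fix a small $\epsilon_0$. By Lemma \ref{lem:isotopy}, we may assume that we have a filling of $f_{\epsilon_0}$.

Let $\epsilon(t)$ equal $\epsilon_0$ for $t\leq T$ and decrease to $0$ with $|\epsilon'|\leq\epsilon^2$. Replace the end of the filling by the graph of $d(e^tf_{\epsilon(t)})+\eta$. Since $1/\epsilon(t)\leq1/\epsilon_0+t-T$, the contribution of $\eta$ to \eqref{eq:difference} is at most $\epsilon(t)^2$ for $t\geq T$ if $T$ is large. Thus \eqref{eq:difference} differs from $(h,\partial_\theta h)$ by $O(\epsilon^2)$, and it has no zero by \eqref{eq:gap}.

On the new end, $x$ is bounded and its radial component tends uniformly to $\varphi$. Over the interior of $\sigma_j$, the sheets tend to the $m_{j,i}$, locally uniformly in $\theta$. So the limit points over $\sigma_j$ are the weights, and those over the ray of $v_j$ lie on the lines $m_{j,i}+v_j^\perp$. This is the required asymptotic condition.
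\end{proof}

\subsection{The inner part}

\begin{lemma}\label{lem:inner}
The empty word has a good filling. The word $\Delta^2$ has a good embedded filling. Neither has branch points.
\end{lemma}
\begin{proof}
For $\Delta^2$, take the graphs of the differentials of $r$ generic linear functions. Any two of these functions cross once on each half circle.

For the empty word, choose $q(\rho)$ equal to $1+\rho^2$ near $0$ and to $\rho$ for large $\rho$, with $q'>0$ for $\rho>0$. Let $\chi$ be a compactly supported function equal to $1$ near the origin, and put
$$\Phi_a:=a\,q(\rho)+\delta a^2\chi(\xi)\,\xi_1,\qquad a=1,\dots,r.$$
For small $\delta>0$ and $a>b$, the only critical point of $\Phi_a-\Phi_b$ is a nondegenerate minimum with positive value. The corresponding double point has $\xi=(-\delta(a+b)/2,0)$ and $x=(-\delta ab,0)$. These points are distinct for distinct pairs, so there are no triple points.
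\end{proof}

\subsection{The annular part}

The local models in the next lemma are the trivalent vertex and the cup of \cite{CZ,CGGS}.

\begin{lemma}\label{lem:annulus}
Suppose that $\beta'$ is obtained from $\beta$ by \textup{(M2)} or \textup{(M3)} and has a good filling. Then $\beta$ has a good filling. For \textup{(M2)} it has one new branch point and no new double point. For \textup{(M3)} it has one new double point and no new branch point.
\end{lemma}
\begin{proof}
Choose an arc $I\subset S^1$ with a rescaled angular coordinate $y\in[-3,3]$. For $s\in[-1,1]$, put
$$g(s,y):=\re\,(s+\sqrt{-1}y)^{3/2}\ \text{ for (M2)},\qquad g(s,y):=y^2-s\ \text{ for (M3)}.$$
For $s>0$, the two sheets $\pm g$ cross twice. For $s<0$, they cross once in the first case and never in the second. These crossings are transverse and lie in $|y|<2$.

Deform $\pm g$ to nonzero constants over $2\leq|y|\leq3$, without new zeros. Add $i-1$ constant sheets above them and $r-i-1$ below, where $s_is_i$ is the square involved in the move. Extend over $S^1\setminus I$, independently of $s$, by the remaining letters of $\beta$. This gives a family $f_s$ in which $f_{-1}$ has word $\beta'$ and $f_1$ has word $\beta$.

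Take a good filling of $f_{-1}$. Let $s(t)$ increase from $-1$ to $1$ on $[T,3T]$, with $0\leq s'\leq2/T$ and with $s'=1/T$ where $|s|\leq1/2$. Continue the primitive by $\Phi=e^tf_{s(t)}$. For large $T$, the argument of Lemma \ref{lem:isotopy} shows that \eqref{eq:difference} can vanish only for the pair $\pm g$ over $|y|\leq2$. There the equations are
\begin{equation}\label{eq:critical}
\partial_yg=0,\qquad g+s'\,\partial_sg=0.
\end{equation}

\emph{Case} (M3). The only solution is $y=0$, $s=-1/T$. At this point the function $H=e^tg$ satisfies
$$H=e^t/T>0,\qquad\partial_y^2H=2e^t,\qquad\partial_t\partial_yH=0,\qquad\partial_t^2H=-e^t/T.$$
So the new double point has positive value and index $1$.

\emph{Case} (M2). Use the coordinate $z$ with $z^2=s+\sqrt{-1}y$ on the branched double cover. Then
$$\partial_t\Phi=e^t\big(\re z^3+\tfrac32s'\re z\big),\qquad\partial_y\Phi=-\tfrac32e^t\im z.$$
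These functions are smooth near $z=0$ and have independent differentials there. Hence the graph extends over $z=0$ as a Lagrangian immersion with a simple branch point. For $z\neq0$, the first equation in \eqref{eq:critical} forces $z$ to be real. The second becomes $z(z^2+\frac32s')=0$, which is impossible.
\end{proof}

\subsection{Tautological unobstructedness}

\begin{proposition}\label{prop:unobstructed}
Let $w$ be a marking of $\Lt$. The multi-section $\bL$ that Lemma \ref{lem:outer} produces from a good or an embedded filling of $\beta(w)$ realizes $\Lt$.
\end{proposition}
\begin{proof}
The reflection $\xi\mapsto-\xi$ replaces $\Phi(\xi)$ by $-\Phi(-\xi)$. It preserves the condition on the double points of a good filling, with the two branches exchanged.

\emph{Brane structure.} The surface $\til L$ is oriented, hence spin. Away from the ramification points, let $\kappa_1,\kappa_2$ be the eigenvalues of the Hessian of a local primitive. Then $\arctan\kappa_1+\arctan\kappa_2$ is a real lift of the phase of $dz_1\wedge dz_2$, where $z_j=\xi_j+\sqrt{-1}x_j$. The phase is smooth on all of $\til L$ and a punctured disk is connected, so the lift extends over the ramification points. This is the canonical grading.

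Making $\epsilon(t)$ constant for large $t$ in Lemma \ref{lem:outer} gives Lagrangians that agree with $\bL$ on arbitrarily large compact sets. Their ends are cones over embedded Legendrian links, up to the decaying term $\eta$. They provide the tame perturbation. Finally, all functions can be chosen definable in $\R_{\mathrm{an},\exp}$. This structure contains the explicit models and smooth cut-off functions, and the remaining choices are subject only to open conditions on compact sets.

\emph{Vanishing of $m_0$.} As $\til L$ has no compact component, $H^2(\til L;\K)=0$. This settles the embedded case.

In the good case, the generator $(a,b)$ has degree equal to the Morse index of $\Phi_b-\Phi_a$, as for two graphs with the grading above. By Stokes' theorem, a disk whose only corner is the output $(a,b)$ has area $\Phi(b)-\Phi(a)$. The sign is the usual one: the Floer differential between two graphs raises both the index and the critical value, and area is the action of the output minus the actions of the inputs.

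If $(a,b)$ has degree $2$, then $\Phi_b-\Phi_a$ has a local maximum. Since the filling is good, $\Phi(b)-\Phi(a)<0$. So no holomorphic disk contributes to $(a,b)$, and $m_0=0$.
\end{proof}

\begin{theorem}\label{thm:main}
Conditions \textup{(a)--(d)} of Theorem \ref{thm:A} are equivalent.
\end{theorem}
\begin{proof}
Clearly (b) implies (a), and (a) implies (c) by Theorem \ref{thm:OS}(1). Lemma \ref{lem:flags} and Proposition \ref{prop:words} show that (c) and (d) are equivalent. Assume (d). By Proposition \ref{prop:words}, the moves (M1)--(M3) reduce $\beta(w)$ to the empty word. Start with the filling of Lemma \ref{lem:inner} and undo the moves one at a time, using Lemmas \ref{lem:isotopy} and \ref{lem:annulus}. This gives a good filling of $\beta(w)$, and Proposition \ref{prop:unobstructed} gives (b).
\end{proof}

\begin{example}
In rank 2, the word $s_1^N$ is closable exactly when $N\neq1$. In any rank, $s_{i_1}^{n_1}\cdots s_{i_p}^{n_p}$ is closable when all $n_j\geq2$.
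\end{example}

\section{Embedded realizations}\label{sec:embedded}

Lemma \ref{lem:annulus} can only double a letter that is already present. If we give up exactness, we can insert any letter anywhere.

\begin{lemma}\label{lem:insert}
If a word $\gamma$ has an embedded filling, then $s_i\gamma$ has an embedded filling with one more branch point.
\end{lemma}
\begin{proof}
We begin with an observation. Suppose that the end of an embedded multi-section is the graph of a closed form $d(\rho f)+O(1/\rho)$, where $f$ is a front. Choose a 1-form $\eta$ on $C$ with the same periods as the error term. We may take it to vanish over any given proper arc. The error equals $\eta+du$ with $|du|=O(1/\rho)$, so $u=O(\log\rho)$. Cutting off $u$ between radii $R$ and $2R$ moves the sheets by $O((\log R)/R)$. For large $R$, this gives an embedded filling of $f$.

Let $g$ be a 2-sheeted front that equals $\pm\cos\theta$ for $|\theta|\geq\pi/8$ and has one crossing in $|\theta|<\pi/8$. Its word is $s_1^3$. By Lemmas \ref{lem:isotopy}, \ref{lem:inner} and \ref{lem:annulus}, it has a good embedded filling $K$ with one branch point. For some $R_0$, outside
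$$S:=\{\rho\leq R_0\}\cup\{|\theta|\leq\pi/8\},$$
$K$ consists of the two constant sheets $x=\pm d\xi_1$. Choose $\delta>0$ so that the fiberwise rescaling $\delta K$ lies in $\{|x|<1/2\}$.

Choose a front $f$ with word $\gamma$ whose sheets over $I=\{|\theta|\leq\pi/4\}$ are $c_a\cos\theta$. Here $c_1>\dots>c_r$, $c_i=\delta=-c_{i+1}$, and $|c_a|\geq1$ for the other $a$. By the observation, $f$ has an embedded filling with $\eta=0$ over $I$. Far out in the sector over $I$, its sheets are the constants $x=c_a\,d\xi_1$. Take $\xi_0$ on the positive $\xi_1$-axis so that $S+\xi_0$ lies in the interior of this region.

Over $S+\xi_0$, replace the sheets $i$ and $i+1$ by the translate of $\delta K$. The result is smooth, and it is embedded because the other sheets have $|x|\geq1$ there. Since $d(\rho g)$ is homogeneous of degree $0$, translation changes it by $O(1/\rho)$. The new end is therefore the graph of $d(\rho f')+O(1/\rho)$, where $f'$ is $f$ with these two sheets replaced by $\delta g$ over $I$. The word of $f'$ is $s_i\gamma$, and the observation finishes the proof.
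\end{proof}

\begin{theorem}\label{thm:embedded}
Let $\Lt$ have rank $r$, and suppose that a marking has a word $\beta\succeq\Delta^2$ of length $\ell$. Then $\Lt$ is realized by an embedded, simply branched Lagrangian multi-section with Euler characteristic $r^2-\ell$. Such a marking exists whenever $\Lt$ comes from a slope semistable toric vector bundle.
\end{theorem}
\begin{proof}
Start with the filling of $\Delta^2$ from Lemma \ref{lem:inner}, and apply Lemmas \ref{lem:isotopy} and \ref{lem:insert}. We obtain an embedded filling of $\beta$ with $\ell-r(r-1)$ simple branch points. Its Euler characteristic is $r^2-\ell$ by the Riemann--Hurwitz formula. Now apply Propositions \ref{prop:unobstructed} and \ref{prop:semistable}.
\end{proof}

If the surface is connected, for instance when $w_1\cdots w_k$ is an $r$-cycle, its Betti numbers are $1,\ \ell-r^2+1,\ 0$. For $r=2$, this is the formula $b_1=N-3$ of \cite{OS}.

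In low rank the hypothesis is also necessary. The following is the toric counterpart of the three-strand criteria of \cite{Ore,HM}.

\begin{corollary}\label{cor:rank3}
For a separated $\Lt$ with word $\beta$, consider the conditions
\begin{enumerate}
\item $\beta\succeq\Delta^2$;
\item $\Lt$ has an embedded realization;
\item $\Lt$ comes from a toric vector bundle with no nonzero nilpotent equivariant endomorphism.
\end{enumerate}
Then $(1)\Rightarrow(2)\Rightarrow(3)$. If $r\leq3$, the three conditions are equivalent.
\end{corollary}
\begin{proof}
The first implication is Theorem \ref{thm:embedded}. An embedded realization with $p$ components has as its mirror a sum of $p$ nonzero bundles. By Theorem \ref{thm:OS}(2), the endomorphism algebra has dimension $p$. It is therefore $\K^p$, which gives (3).

Assume (3), and take the closed gallery of Lemma \ref{lem:flags}. If it contains two opposite flags, each of the two arcs between them contains a reduced word for the longest permutation, and (1) holds. Suppose it contains none. For $r=2$, all its flags are then equal, which contradicts (3).

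For $r=3$, its flags are the edges of a connected subgraph of the point-line incidence graph of $\bP(V)$, which has girth $6$. The first and last edges of a path with four edges are opposite flags. So the subgraph is a tree of diameter at most $3$, and it has an edge $(F^1,F^2)$ that meets every other edge. The endomorphism with kernel $F^2$ and image $F^1$ is nilpotent and preserves all the flags. This contradicts (3).
\end{proof}

\begin{example}\label{ex:rank3}
The word $s_1^3s_2^3$ is closable. Every flag in a closed gallery of this type shares its line or its plane with the first flag, so the nilpotent endomorphism above always exists. A separated $\Lt$ of rank 3 with this word is thus realizable, but not by an embedded multi-section.
\end{example}

\begin{question}
Are the conditions of Corollary \ref{cor:rank3} equivalent in every rank?
\end{question}

\section{Higher dimensional cases}

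The obstruction in higher dimension comes from complex conjugation, which acts on $\K$ coefficientwise.

\begin{lemma}\label{lem:real}
If $\bL$ realizes $\Lt$, then $\cE_\bL$ is equivariantly isomorphic to its conjugate.
\end{lemma}
\begin{proof}
The $A_\infty$-operations among tautologically unobstructed branes with trivial local systems are defined by signed counts and integrals of real forms. Their coefficients thus lie in the Novikov field over $\R$. So the Yoneda module of $\bL$ over the standard branes is isomorphic to its conjugate. Microlocalization and the coherent-constructible correspondence are obtained by extension of scalars from $\R$, and hence commute with conjugation.
\end{proof}

It remains to find weights that come from a bundle, but from no self-conjugate bundle.

\subsection{Planar configurations}

A \emph{configuration} on a finite graph $\Gamma$ assigns a partial flag in $V$ to each vertex. Two configurations have the same \emph{type} if their steps have the same dimensions and if, along each edge, the intersections of steps of the two flags have the same dimensions.

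\begin{lemma}\label{lem:planar}
Given a configuration on a planar graph and $n\geq3$, there is a toric vector bundle $\cE$ of rank $\dim V$ on a smooth projective toric $n$-fold with the following property. The filtrations of any bundle with the weights of $\cE$, along a fixed set of rays, form a configuration of the given type.
\end{lemma}
\begin{proof}
Iterated barycentric subdivisions of the fan of $\bP^3$ are smooth and projective. As abstract triangulations, they are the iterated barycentric subdivisions of the boundary of a tetrahedron, which become arbitrarily fine. Draw $\Gamma$ on this sphere with disjoint disks as vertices, and approximate by edge paths. We see that $\Gamma$ is a minor of the 1-skeleton of one of these fans. That is, the vertices of $\Gamma$ are represented by disjoint connected sets of rays, and its edges by 2-dimensional cones between these sets.

Give each ray in such a set the flag of its vertex, with jumps at consecutive integers. Blow up all torus fixed points, and give all remaining rays the trivial filtration. Each maximal cone now has at most two nontrivial filtrations. Two filtrations always split simultaneously, so Klyachko's condition holds. Pull the resulting bundle back to the product with $(\bP^1)^{n-3}$. By \eqref{eq:dims}, any bundle with the same weights has a constant flag on each set, and the prescribed intersection dimensions along each edge.
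\end{proof}

\subsection{A planar configuration with no real form}

Let $\dim V=2d$. A \emph{quadrilateral} $P=(P_1,\dots,P_4)$ consists of $d$-dimensional subspaces with $P_i\oplus P_{i+1}=V$, indices modulo 4. Its \emph{holonomy} $Z(P)\in GL(P_1)$ is the composite
$$P_1\cong V/P_2\cong P_3\cong V/P_4\cong P_1.$$
For $d=1$, this is a cross-ratio. It equals $1$ if $P_2=P_4$, and it is inverted by shifting the indices by one.

A \emph{layering} of $P$ is a chain $0=W_0\subset\dots\subset W_d=V$ with $\dim W_a=2a$ and $\dim(W_a\cap P_i)=a$. Each layer $W_a/W_{a-1}$ inherits a quadrilateral of lines, with holonomy $z_a$. We use the following facts.
\begin{itemize}
\item[(F1)] $Z(P)$ preserves the flag $W_\bullet\cap P_1$, with diagonal entries $z_a$. The holonomy of $(P_2,P_3,P_4,P_1)$ preserves $W_\bullet\cap P_2$, with diagonal entries $z_a^{-1}$.
\item[(F2)] Suppose that an operator preserves complete flags $F,F'$ with $\pos(F,F')=u$. Then its $a$-th diagonal entry for $F'$ is its $u(a)$-th diagonal entry for $F$. If the flags are opposite, the operator is diagonalizable.
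\end{itemize}
The first holds because $W_a=(W_a\cap P_i)\oplus(W_a\cap P_{i+1})$. The second holds because $F^{u(a)}\cap F'^a$ maps onto both graded pieces with the same kernel. For opposite flags, these intersections are invariant lines that span the space.

\begin{proposition}\label{prop:gadget}
There is a configuration in $\C^8$ on a planar graph such that no configuration of the same type over $\K$ is isomorphic to its conjugate.
\end{proposition}
\begin{proof}
\emph{The configuration.} Let $\zeta$ be a primitive cube root of unity. Put $U=\C^4$, $V=U\oplus U$, $Z=\operatorname{diag}(1,\zeta,\zeta,\zeta)$, and
$$P_1=U\oplus0,\qquad P_2=\{(u,-u)\},\qquad P_3=0\oplus U,\qquad P_4=\{(Zu,-u)\}.$$
This quadrilateral has holonomy $Z$. A $Z$-invariant complete flag $H$ in $U$ gives a layering $W(H)_a=H^a\oplus H^a$. Write $P_i\cap H$ for the flag $P_i\cap W(H)_\bullet$, which ends at $P_i$. Write $P_i+H$ for the flag $P_i+W(H)_\bullet$, which starts at $P_i$. To \emph{refine a layering by $P_i$} is to add the steps $W_{a-1}+(W_a\cap P_i)$.

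Let $H,H'',H^*$ be the flags of the ordered bases $(e_1,e_2,e_3,e_4)$, $(e_1,e_3,e_4,e_2)$, $(e_2,e_4,e_3,e_1)$. Let $H'$ be a general flag with first step $\langle e_1\rangle$. All four flags are $Z$-invariant, $H^*$ is opposite to $H''$, and
$$\pos(H,H')=\pos(H',H'')=(2\,4),\qquad\pos(H,H'')=(2\,3\,4).$$

We can write $Z=Z_2Z_1$ with $Z_1,Z_2$ unipotent. Indeed, let $X_1,X_2$ be the companion matrices of $(x-1)^4$ and $(x-\zeta)^4$. Then $X_1X_2^{-1}-1$ has rank one and $\det(X_1X_2^{-1})=\zeta^{-1}$, so the product of the unipotent matrices $X_1$ and $\zeta X_2^{-1}$ is conjugate to $Z$. Put $R=\{(Z_1u,-u)\}$. If $J_i$ is a $Z_i$-invariant flag, then $J_1^a\oplus J_1^a$ is a layering of $(P_1,P_2,P_3,R)$, and $J_2^a\oplus Z_1^{-1}J_2^a$ is a layering of $(P_1,R,P_3,P_4)$. Let $G_1,G_2$ be their refinements by $R$. By unipotency, these are also their refinements by $P_2$ and by $P_4$ respectively.

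The graph has a central vertex $O$, four concentric cycles $A,B,C,D$, and three outer vertices $R,G_1,G_2$. The outer vertices carry the flags of the same names. With $u=e_1+e_2$, the other flags are as follows.
\begin{itemize}
\item $O$ is the layering $W(H)$ together with the line $P_2\cap P_4\subset W(H)_1$.
\item $A_1=P_1\cap H'$, $A_3=P_3\cap H'$ and $A_4=P_4+H'$. The flag $A_2$ is $P_2\cap H''$ followed by $P_2+H'$.
\item $B_i$ is the refinement of $W(H'')$ by $P_i$, for $i=1,\dots,4$.
\item $C_i=P_i\cap H^*$ for $i=1,3$, and $C_i=P_i+H^*$ for $i=2,4$.
\item $D_1,D_3,D_5$ are $\langle(u,0)\rangle\subset P_1$, $\langle(0,u)\rangle\subset P_3$, $\langle(Zu,0)\rangle\subset P_1$. The flags $D_2,D_4$ are $P_2\subset P_2+\langle(u,0)\rangle$ and $P_4\subset P_4+\langle(0,u)\rangle$.
\end{itemize}
The cycles $A,B,C$ have length 4 and $D$ has length 5. For $i=1,\dots,4$, add the radial path $O,A_i,B_i,C_i,D_i$. Join $R$ to $D_1$ and $D_3$, which divides the outer face in two. In these two faces, join $G_1$ to $D_1,D_2,D_3,R$ and join $G_2$ to $D_1,R,D_3,D_4$. The graph is planar.

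\emph{An arbitrary configuration of this type.} The 4-dimensional steps of the $A_i$ form a quadrilateral, again called $P$. Those of the $C_i$ form a quadrilateral $Q$, and the $D_i$ have the same 4-dimensional steps $Q_i$, with $Q_5=Q_1$. The even steps of the $B_i$ agree. They form a layering $W$ of both $P$ and $Q$. In each layer, $P_i$ and $Q_i$ induce the line given by $B_i$. So $P$ and $Q$ have the same layer holonomies $z_1,\dots,z_4$, and these are the eigenvalues of $Z(Q)$.

The vertex $O$ gives a second layering $W^O$ of $P$, with holonomies $z_a^O$. Its line lies in $P_2\cap P_4$, so $z_1^O=1$. The edges of the cycle $A$ say that the flags on $P_1$, $V/P_2$, $P_3$, $V/P_4$ correspond under the four isomorphisms. Hence $Z(P)$ preserves the flag $A_1$. The radial edges give
$$\pos(W^O\cap P_1,A_1)=\pos(A_1,W\cap P_1)=(2\,4).$$
By (F1) and (F2), $z_a=z_a^O$ for all $a$.

The edge $A_2B_2$ identifies the lower half of $A_2$ with $W\cap P_2$. The edge $OA_2$ then gives $\pos(W^O\cap P_2,W\cap P_2)=(2\,3\,4)$. Applying (F1) and (F2) on $P_2$, we get $z_2=z_3^O$ and $z_3=z_4^O$. Thus $Z(Q)$ has eigenvalues $1,z,z,z$ for some $z$.

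As with $A$, the cycle $C$ shows that $Z(Q)$ preserves $C_1$. This flag is opposite to $W\cap Q_1$, so $Z(Q)$ is diagonalizable. The cycle $D$ shows that $Z(Q)$ sends the line of $D_1$ to the line of $D_5$, and that these lines differ. So $Z(Q)\neq1$, and therefore $z\neq1$.

Finally, the definition of holonomy gives
$$Z(Q)=Z(Q_1,R,Q_3,Q_4)\circ Z(Q_1,Q_2,Q_3,R).$$
The flags $G_2$ and $G_1$ give layerings of these two quadrilaterals. In every layer the second and fourth lines agree. By (F1), both factors have determinant $1$, and so $z^3=1$.

The trace $1+3z$ of $Z(Q)$ is an isomorphism invariant of the configuration, and it is not fixed by conjugation.
\end{proof}

\begin{theorem}\label{thm:higher}
For every $n\geq3$ there is a toric vector bundle of rank $8$ on a smooth projective toric $n$-fold whose tropical Lagrangian multi-section has no realization.
\end{theorem}
\begin{proof}
Apply Lemma \ref{lem:planar} to the configuration of Proposition \ref{prop:gadget}. No bundle with the weights of the resulting bundle is isomorphic to its conjugate. By Theorem \ref{thm:OS}(1) and Lemma \ref{lem:real}, the mirror of a realization would be such a bundle.
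\end{proof}

\end{document}
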